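# The critical discrete Hardy–Littlewood–Sobolev inequality and a real zero of the Epstein zeta function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Li and Yin conjectured that the critical Hardy–Littlewood–Sobolev inequality on $\mathbb Z^d$ has a maximizing pair. We show that the conjecture fails in every dimension. For $d\le2$ the best constant always equals the continuum constant and is never attained. For $d\ge100$ and equal exponents we find the exact transition. Maximizers exist if and only if the exponent of the kernel lies below the largest real zero of the Epstein zeta function of $\mathbb Z^d$. From that zero on, the best constant is Lieb's.

## 1. Introduction

Call $(\lambda,r,s)$ *admissible* if $0<\lambda<d$, $1<r,s<\infty$ and $\frac1r+\frac1s+\frac\lambda d=2$. Let $K$ be the best constant in
$$\sum_{i\ne j\in\mathbb Z^d}\frac{f(i)g(j)}{|i-j|^\lambda}\le K\|f\|_r\|g\|_s .$$
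For $d=1$ this is the inequality of Hardy, Littlewood and Pólya [HLP, Theorem 381]. Let $C$ be the best constant in the corresponding integral inequality on $\mathbb R^d$. Lieb [Li] proved that $C$ is attained, and that for $r=s$
$$C=\pi^{\lambda/2}\frac{\Gamma(\frac{d-\lambda}2)}{\Gamma(d-\frac\lambda2)}\Big(\frac{\Gamma(d)}{\Gamma(d/2)}\Big)^{1-\lambda/d}.\tag{1}$$

**Previous results.** Huang, Li and Yin [HLY] proved that the discrete constant is attained in the supercritical case $\frac1r+\frac1s+\frac\lambda d>2$. In their Remark 1.2 they conjectured the same for the critical case. Hua and Li [HL] gave another proof of the supercritical theorem. Lei, Li and Tang [LLT] studied the decay of solutions of the critical Euler–Lagrange system, and Cheng and Li [CL] treated $\lambda=d$ on finite boxes. The related nearest-neighbour Sobolev inequality was recently shown to have extremals at its critical exponent [SL]. To my knowledge, neither the value of $K$ nor its attainment has been determined for any admissible triple.

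**New results.** Say that a triple has

- *continuum type* if $K=C$ and there is no maximizing pair;
- *lattice type* if $K>C$ and a maximizing pair exists.

Let $Z(\lambda)$ be the analytic continuation of the Epstein zeta function $\sum_{n\in\mathbb Z^d\setminus0}|n|^{-\lambda}$.

**Theorem 1.** *Let $d\ge100$. Then $Z$ has exactly one zero $\lambda_d$ in $[d/2,d)$, and $d-\lambda_d<2^{-d}$.*

*(a) Every admissible triple with $\lambda<\lambda_d$ has lattice type.*

*(b) Every admissible triple with $\lambda\ge\lambda_d$ and $r=s$ has continuum type.*

*(c) Every admissible triple with $\lambda\ge\lambda_d$ and $Z(\lambda)\le-2$ has continuum type.*

**Theorem 2.** *If $d\le4$ and $\lambda\ge d-2$, every admissible triple has continuum type. In particular this covers all admissible triples for $d=1,2$.*

**Theorem 3.** *Let $d\ge1$ and let $(\lambda,r,s)$ be admissible.*

*(a) If $Z(\lambda)>0$, the triple has lattice type. For every $d\ge10$ we have $Z(d/2)>0$.*

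*(b) If $r=s$, the triple has lattice type when $d\ge9$ and $\lambda\le d/2$, and when $d\in\{7,8\}$ and $\lambda$ is small.*

*(c) If $\lambda$ is close enough to $d$, depending only on $d$, the triple has continuum type.*

These theorems leave open part of the range $3\le d\le99$. For $d\ge100$ they leave open only the case $r\ne s$ with $\lambda\ge\lambda_d$ and $Z(\lambda)>-2$. The number $100$ is not optimized. The case $d=1$ of Theorem 2 is elementary.

**Method.** The starting point is Lizama's *total critical defect* for the lattice Hardy inequality [Lz]. One tests the lattice form on the critical continuum profile, represents the finite discrepancy by theta functions, and reads a dimensional transition from its sign. Here the defect turns out to be a positive multiple of $Z(\lambda)$ (Section 4). Zeta values are familiar as corrections to punctured trapezoidal rules [MRT], and real zeros of $Z$ above dimension nine were found in [TS].

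The main work is the converse at the exact threshold (Section 5). There the defect vanishes, and all competitors must be controlled to higher order.

**Notation.** Put $\alpha=d-\lambda$, $q=s'$ and $T=[-\frac12,\frac12]^d$. Then $r<q$, $s<r'$, $\lambda q>d$ and $\lambda r'>d$. Let $k(n)=|n|^{-\lambda}$ for $n\neq0$, $k(0)=0$, and $k_1=k+\mathbf 1_{\{0\}}$. For a kernel $a$ write $B_a(f,g)=\sum_{i,j}a(i-j)f(i)g(j)$. Let $K_1$ be the best constant for $B_{k_1}$.

It suffices to consider $f,g\ge0$. A pair is *normalized* if $\|f\|_r=\|g\|_s=1$. Fourier transforms use $e^{-2\pi ix\cdot\xi}$.

## 2. Compactness

Let $X,Y$ be independent and uniform on $T$, and put $k_\square(n)=\mathbb E|n+X-Y|^{-\lambda}$. The continuum inequality for functions constant on unit cubes says
$$B_{k_\square}(f,g)\le C\|f\|_r\|g\|_s.\tag{2}$$

**Lemma 4.** *We have $C\le K\le K_1<\infty$. If normalized pairs satisfy $\|f_j\|_\infty\|g_j\|_\infty\to0$, then $\limsup B_{k_1}(f_j,g_j)\le C$. If $K>C$, a maximizing pair exists.*

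*Proof.* Sampling continuous compactly supported functions on finer and finer meshes gives $C\le K$. Since $|n|^\lambda k_\square(n)\to1$, for each $\epsilon>0$ there is a finite set $E$ with $k_1\le(1+\epsilon)k_\square+\mathbf 1_E$. By (2) and Hölder's inequality, normalized pairs satisfy
$$B_{k_1}(f,g)\le(1+\epsilon)C+|E|\min\big(\|f\|_\infty^{1-r/q},\|g\|_\infty^{1-s/r'}\big).$$
This proves the first two claims.

Suppose $K>C$, and take $f_j\ge0$ with $\|f_j\|_r=1$ and $\|k*f_j\|_q\to K$. Then $\|f_j\|_\infty$ stays away from zero. After translating and passing to a subsequence, $f_j\rightharpoonup f$ in $\ell^r$ with $a=\|f\|_r^r\in(0,1]$. Since $k\in\ell^{r'}$, we have $k*f_j\to k*f$ pointwise. As in [Li], the Brezis–Lieb lemma gives
$$K^q\le\|k*f\|_q^q+K^q(1-a)^{q/r}\le K^q\big(a^{q/r}+(1-a)^{q/r}\big).$$
As $q>r$, this forces $a=1$ and $\|k*f\|_q=K$. ∎

## 3. Theta representation

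Put
$$\theta(t)=\sum_{j\in\mathbb Z}e^{-\pi tj^2},\qquad A=A(\lambda)=\frac{\pi^{\lambda/2}}{\Gamma(\lambda/2)},\qquad J(x)=\int_1^\infty t^{x/2-1}(\theta(t)^d-1)\,dt .$$
We have $|x|^{-\lambda}=A\int_0^\infty t^{\lambda/2-1}e^{-\pi t|x|^2}dt$. The Fourier transform of this function is $c|\xi|^{-\alpha}$, where $c=A\pi^{-\alpha/2}\Gamma(\alpha/2)$.

Define $h(0)=0$ and $h(n)=A\int_1^\infty t^{\lambda/2-1}e^{-\pi t|n|^2}dt$ for $n\ne0$. Then
$$0\le k-h\le 2A/\lambda,\qquad S:=\sum_nh(n)=AJ(\lambda)\ge2d(1-2A/\lambda).\tag{3}$$
The classical continuation formula, valid for all $\lambda>0$ with $\lambda\ne d$, is
$$Z(\lambda)=A\Big[J(\lambda)+J(\alpha)-\frac2\lambda-\frac2\alpha\Big].\tag{4}$$
Stirling's formula gives $A\le\sqrt{\lambda/4\pi}\,(2\pi e/\lambda)^{\lambda/2}$. Hence
$$A<10^{-9}\ \text{ if }\lambda\ge50,\qquad A\le0.45^d\ \text{ if } d\ge100 \text{ and } d-1\le\lambda\le d.\tag{5}$$

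**Lemma 5.** *If $d\ge10$, then $Z(d/2)>0$. If $d\ge100$, then $Z$ has exactly one zero $\lambda_d$ in $[d/2,d)$. It changes sign there from positive to negative, and $d-\lambda_d<2^{-d}$.*

*Proof.* For $d\ge10$, the bound $t^{d/4-1}\ge1+\frac32(t-1)$ on $[1,\infty)$ gives
$$J(d/2)\ge20e^{-\pi}\Big(\frac1\pi+\frac3{2\pi^2}\Big)>0.4\ge\frac4d .$$
By (4), $Z(d/2)>0$.

Let $d\ge100$. By (3)–(5), $Z>0$ on $[d/2,d-1/d]$. Also $Z\to-\infty$ as $\lambda\uparrow d$. At a zero, $2A/\alpha\ge S-2A/\lambda\ge d$, so $\alpha<2^{-d}$.

Using $\log t\le t-1$ and integrating each term of $\theta^d-1$ by parts gives $J'(\lambda)\le\lambda J(\lambda)/4\pi$. At a zero, $J(\lambda)\le2d/(\lambda\alpha)$. Since $J$ is increasing, the $\lambda$-derivative of the bracket in (4) at that zero is at most
$$\frac d{2\pi\alpha}+\frac2{\lambda^2}-\frac2{\alpha^2}<0.$$
So the zero is unique. ∎

For $0<\lambda<d$, integrating Gaussians shows that the numbers $k(n)$ are the Fourier coefficients of the following function in $L^1(T)$:
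$$\sigma(\xi)=\sum_nh(n)\cos(2\pi n\cdot\xi)-\frac{2A}\lambda+A\int_1^\infty t^{\alpha/2-1}\sum_{m\in\mathbb Z^d}e^{-\pi t|\xi+m|^2}dt.\tag{6}$$
Separating the term $m=0$ and using (4), we obtain on $T$
$$\sigma(\xi)=c|\xi|^{-\alpha}+Z(\lambda)-P(\xi)+AR(\xi).\tag{7}$$
Here $P(\xi)=\sum_nh(n)(1-\cos2\pi n\cdot\xi)$ and
$$R(\xi)=\int_0^1t^{\alpha/2-1}(1-e^{-\pi t|\xi|^2})\,dt+\int_1^\infty t^{\alpha/2-1}\sum_{m\ne0}\big(e^{-\pi t|\xi+m|^2}-e^{-\pi t|m|^2}\big)dt .$$
Both $P$ and $R$ are continuous on $T$ and vanish at $0$.

## 4. Triples of lattice type

### The defect

**Proposition 6.** *If $Z(\lambda)>0$, then $K>C$.*

*Proof.* By [Li] there is a normalized continuum maximizing pair $F,G>0$. It satisfies
$$|x|^{-\lambda}*G=CF^{r-1},\qquad |x|^{-\lambda}*F=CG^{s-1}.$$
By Hang [Ha], $F$ and $G$ are smooth and radially decreasing about a point. We first show that
$$|\partial^\gamma F|\le C_\gamma F,\qquad|\partial^\gamma G|\le C_\gamma G\qquad\text{for every multi-index }\gamma.\tag{8}$$

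Put $V=|x|^{-\lambda}*G$. Implied constants may depend on a radius $\rho$, but not on $x$. We have $\sup_{B_\rho(x)}G\lesssim V(x)$. For bounded $x$ this is clear. For large $x$, integrate over a unit ball that is $\rho+1$ closer to the centre than $x$ is.

Splitting the convolution into near and far parts now gives $\sup_{B_\rho(x)}V\lesssim V(x)$. Thus $F$, and likewise $G$, is comparable on $B_\rho(x)$ to its value at $x$.

Suppose that $\|G\|_{C^a(B_\rho(x))}\lesssim G(x)$ for every $\rho$, as we have just shown for $a=0$. Split $G$ with a smooth cutoff equal to one on $B_{2\rho}(x)$. On $B_\rho(x)$, every derivative of the potential of the far part is $\lesssim V(x)$. The Riesz potential maps compactly supported $C^a$ functions boundedly into $C^b_{\rm loc}$ for $b<a+\alpha$ (see [St, Chapter V]). Hence $\|V\|_{C^b(B_\rho(x))}\lesssim V(x)$, and so $\|F\|_{C^b(B_\rho(x))}\lesssim F(x)$. Alternating the roles of $F$ and $G$ proves (8).

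For $\tau>0$ and $x\in T$, set
$$f_x(n)=\tau^{d/r}F(\tau(n+x)),\qquad g_x(n)=\tau^{d/s}G(\tau(n+x)).$$
By (8), all derivatives of $F^r$ and $G^s$ are integrable. Poisson summation shows that $\|f_x\|_r$ and $\|g_x\|_s$ are $1+O(\tau^N)$ for every $N$, uniformly in $x$. With $\Phi(z)=\int F(y+z)G(y)\,dy$,
$$\int_TB_k(f_x,g_x)\,dx=\tau^\alpha\sum_nk(n)\Phi(\tau n).$$
We have $\int|z|^{-\lambda}\Phi=C$. Together with (8), this shows that $\Phi$ is everywhere finite and smooth, with $|\partial^\gamma\Phi|\le C_\gamma\Phi$.

Let $\Psi$ be $\Phi$ times a smooth compactly supported cutoff equal to one near $0$. All derivatives of $|z|^{-\lambda}(\Phi-\Psi)$ are integrable, so its Riemann sums have error $O(\tau^N)$. For $\Psi$, extend $\sigma$ periodically. Then (7) and the rapid decay of $\hat\Psi$ give
$$\sum_nk(n)\Psi(\tau n)=\int_{\mathbb R^d}\sigma(\tau\eta)\hat\Psi(\eta)\,d\eta=\tau^{-\alpha}\int|z|^{-\lambda}\Psi+Z(\lambda)\Psi(0)+o(1).$$
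Therefore
$$\int_TB_k(f_x,g_x)\,dx=C+Z(\lambda)\,\tau^\alpha\int FG+o(\tau^\alpha)\qquad(\tau\downarrow0),$$
which proves the proposition. ∎

### Small $\lambda$

**Proposition 7.** *We have $K>C$ for all admissible triples with $d\ge100$ and $\lambda\le d/2$, and in the cases listed in Theorem 3(b).*

*Proof.* After exchanging $r$ and $s$ if necessary, $\beta=\lambda q$ lies in $(d,2d]$. Testing on a point mass gives
$$K^q\ge\|k\|_q^q=Z(\beta)>2d.$$
Write $C^q=M(\beta,q)$. If $F\ge0$ and $p=F^r$ is a probability density, then
$$(|\cdot|^{-\lambda}*F)(x)^q=\Big(\int\big[p(y)^{1-\beta/d}|x-y|^{-\beta}\big]^{1/q}p(y)\,dy\Big)^q .$$
This is a power mean, so $M(\beta,q)$ is nonincreasing in $q$.

Let $d\ge100$ and $\lambda\le d/2$, so that $q\ge2$. Suppose first that $\beta=d+\epsilon$ with $0<\epsilon\le1$. By the Riesz composition formula, $|x|^{-\beta/2}*|x|^{-\beta/2}$ is an explicit multiple of $|x|^{-\epsilon}$. Applying (1) with exponent $\epsilon$ gives $M(\beta,2)=2A(\beta)\epsilon^{-1}e^{\varphi(\epsilon)}$, where
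$$e^{\varphi(\epsilon)}=\frac{\Gamma(1+\frac\epsilon2)\,\Gamma(\frac{d+\epsilon}2)\,\Gamma(\frac{d-\epsilon}4)^2}{\Gamma(d-\frac\epsilon2)\,\Gamma(\frac{d+\epsilon}4)^2}\Big(\frac{\Gamma(d)}{\Gamma(d/2)}\Big)^{1-\epsilon/d}.$$
Here $\varphi(0)=0$. The bounds $\log(x-1)\le\psi(x)\le\log x$ for $\psi=\Gamma'/\Gamma$ give
$$2\varphi'\le\log\frac{24d(d+1)}{(d-5)^2(d-2)}<0 .$$
Hence $C^q\le2A(\beta)/\epsilon<Z(\beta)\le K^q$, where the strict inequality follows from (3)–(5).

For $\beta=d+1$ this bound gives $C<1$. At fixed $\lambda$, apply Riesz–Thorin interpolation between that pair $(r,s)$ and the exchanged pair. It gives $C<1\le K$ for $d+1\le\beta\le2d$.

Now let $r=s$, so that $\beta=2d$. If $d\ge9$ and $\lambda\le d/2$, then $q\ge4$. By (1) and Stirling's formula,
$$C^q\le M(2d,4)=\frac{\pi^d\,\Gamma(d/4)^4\,\Gamma(d)^2}{\Gamma(3d/4)^4\,\Gamma(d/2)^2}\le\frac92e^{4/(3d)}\Big(\frac{32\pi e}{27d}\Big)^d<2d .$$
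Finally, as $\lambda\downarrow0$,
$$\log C^q\to d\log\pi+d\big(\psi(d)-\psi(d/2)\big)-2\log\frac{\Gamma(d)}{\Gamma(d/2)}.$$
For $d=8$ the limit is $1.767\ldots<\log16$. For $d=7$ it is $2.643\ldots$, while $\log Z(14)>\log(14+84/2^7)>2.68$. ∎

Together with Lemmas 4 and 5, these two propositions prove Theorems 1(a), 3(a) and 3(b).

## 5. The exact threshold

In this section $d\ge100$, $r=s$ and $\lambda\ge\lambda_d$. Thus $q=2d/\lambda$, $\alpha<1/d$ and $Z(\lambda)\le0$.

Let $Lw(n)=\sum_{|n'-n|=1}(w(n)-w(n'))$. Its symbol $\omega(\xi)=4\sum_j\sin^2\pi\xi_j$ satisfies
$$16|\xi|^2\le\omega(\xi)\le\min(4\pi^2|\xi|^2,4d)\qquad(\xi\in T).$$
By duality, the continuum inequality is equivalent to
$$\|U\|_{L^q}^2\le\frac Cc\int_{\mathbb R^d}|\eta|^\alpha|\hat U(\eta)|^2d\eta.\tag{9}$$

We transfer (9) to the lattice by an extension that is exactly isometric in $L^2$ and reproduces affine functions. The first property makes the error proportional to $\alpha$. The second makes it of high order in $\xi$.

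**Lemma 8.** *For every $u\ge0$ in $\ell^2(\mathbb Z^d)$,*
$$\|u\|_q^2\le\frac Cc\int_T\big(|\xi|^\alpha+\alpha d^6|\xi|^{2+2\alpha}\big)|\hat u|^2d\xi .$$

*Proof.* Normalize $\|u\|_q=1$ and put $E=\int_T|\xi|^{2+2\alpha}|\hat u|^2$. Let
$$w=(1+L/48)^{-1}u,\qquad y=Lw/48,$$
so that $u=w+y$. The resolvent is convolution with a strictly positive probability kernel, so $0<w\le1$. The condition $u\ge0$ says that $\sum_{|n'-n|=1}w(n')\le(48+2d)w(n)$. Hence
$$w(n')\le3d\,w(n)\ \text{ for neighbours }n,n',\qquad|y|\le dw/24.\tag{10}$$
In particular, all sums below converge absolutely.

For each sign, put $b_j^\pm(n)=\pm(w(n\pm e_j)-w(n))$ and
$$U^\pm(n+x)=w(n)-y(n)+b^\pm(n)\cdot x\qquad(x\in T).$$

*Step 1: the energy of $U^\pm$.* Put $v_j=\pm(e^{\pm2\pi i\xi_j}-1)$, so that $|v|^2=\omega$. For $\xi\in T$ and $m\in\mathbb Z^d$ we have $\hat U^\pm(\xi+m)=\hat u(\xi)\hat\gamma(m)$. Here $\hat\gamma(m)$ are the Fourier coefficients on $T$ of
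$$\gamma(x)=e^{-2\pi i\xi\cdot x}\,\frac{1-\omega/48+v\cdot x}{1+\omega/48}.$$
Since $(1-\omega/48)^2+\omega/12=(1+\omega/48)^2$, we have $\|\gamma\|_{L^2(T)}=1$. Also
$$\|\nabla\gamma\|_{L^2(T)}\le|v-2\pi i\xi|+2\pi|\xi|\sqrt{\omega/12}\le32|\xi|^2 .$$

For a function $\phi$ on $[-\frac12,\frac12]$, not necessarily periodic, integration by parts gives $|\hat\phi(l)|\le\|\phi'\|_2/(\pi|l|)$. Hence $\sum_l|l|^{1/2}|\hat\phi(l)|^2\le\|\phi'\|_2^2$. Apply this in each coordinate, with Parseval's identity in the others:
$$\sum_m|m|^{1/2}|\hat\gamma(m)|^2\le1024|\xi|^4 .$$

For $m\ne0$ we have $|\xi|\le|\xi+m|\le\sqrt d\,|m|$. Since $t^\alpha-1\le2\alpha\sqrt t$ for $t\ge1$,
$$|\xi+m|^\alpha-|\xi|^\alpha\le2\alpha d^{1/4}|\xi|^{\alpha-1/2}|m|^{1/2}.$$
Using $|\xi|^{3/2-\alpha}\le d^{3/4}$, we conclude that
$$\int_{\mathbb R^d}|\eta|^\alpha|\hat U^\pm|^2\le\int_T|\xi|^\alpha|\hat u|^2+2048\,\alpha d\,E.\tag{11}$$

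*Step 2: a scalar inequality.* Put $\epsilon=q-2$, so that $0<\epsilon\le3\alpha/d<1$. We claim that for all real $t$,
$$\Big||1+t|^q-\sum_{j=0}^3\binom qjt^j\Big|\le9\epsilon t^4.\tag{12}$$
The expression inside the outer absolute value vanishes at $0$ and has derivative $q\rho(t)$, where
$$\rho(t)=(1+t)(|1+t|^\epsilon-1)-\epsilon t-\tfrac12\epsilon(1+\epsilon)t^2 .$$
For $|t|\le\frac12$, Taylor's theorem gives $|\rho|\le\epsilon|t|^3$. For $|t|\ge\frac12$, use $x|x^\epsilon-1|\le\epsilon\max(1,x)|x-1|$ with $x=|1+t|$. This gives $|\rho|\le2\epsilon(|t|+t^2)\le12\epsilon|t|^3$. Integration proves (12).

*Step 3: the norm of $U^\pm$.* Fix $n$ and a sign, and put $z=-y+b\cdot X$ with $X$ uniform on $T$. Then
$$\mathbb Ez=-y,\quad\mathbb Ez^2=y^2+\frac{|b|^2}{12},\quad\mathbb Ez^3=-y^3-\frac{y|b|^2}4,\quad\mathbb Ez^4\le2y^4+\frac{|b|^4}8 .$$
Apply (12) with $t=z/w$ and with $t=y/w$. Since $\binom q3\le\epsilon$ and $w^\epsilon\le1$,
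$$\mathbb E|w+z|^q-(w+y)^q\ge-2qw^{q-1}y+\frac{q(q-1)}{24}w^\epsilon|b|^2-\epsilon\,\mathcal R,\tag{13}$$
where, by (10),
$$\mathcal R=\frac{2|y|^3+|y||b|^2/4}{w}+\frac{27y^4+9|b|^4/8}{w^2}\le d^2y^2+\frac{2|b|^4}{w^2}.$$

For an edge with endpoint values $w,w'$, put $a=w'-w$, and define
$$D=\sum_{\rm edges}\frac{a^4}{\min(w,w')^2}.$$
Sum (13) over $n$ and average over the two signs. After summation by parts, the first two terms on the right contribute
$$\frac{q(q-1)}{24}\sum_{\rm edges}a^2\Big[\frac{w^\epsilon+w'^\epsilon}2-\int_0^1(w+ta)^\epsilon dt\Big]\ge-\frac{\epsilon D}{48}.$$
The last inequality is the error bound for the trapezoidal rule. Also $\sum_n|b^\pm|^4/w^2\le dD$. So one of the two extensions, which we call $U$, satisfies
$$\|U\|_q^q\ge1-\epsilon\big(d^2\|y\|_2^2+(2d+1)D\big).\tag{14}$$

*Step 4: the quartic term.* We use a discrete version of an integration by parts familiar from the Bernis inequalities [Be]. On one coordinate line, write $a_n=w_{n+1}-w_n$, and let $D_0$ be that line's contribution to $D$. By (10) and the Cauchy–Schwarz inequality,
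$$\frac{D_0}{3d}\le\sum_n\frac{a_n^4}{w_nw_{n+1}}=\sum_n\frac{a_n^3-a_{n-1}^3}{w_n}\le3\Big(\sum_n(a_n-a_{n-1})^2\Big)^{1/2}D_0^{1/2}.$$
Summing over all lines and using Plancherel's theorem gives $D\le81d^2\|Lw\|_2^2$.

Moreover $\|Lw\|_2^2\le\int_T\omega^2|\hat u|^2\le390\,dE$. Thus (14) gives
$$\|U\|_q^q\ge1-163\,\epsilon d^3\|Lw\|_2^2\ge1-2\cdot10^5\alpha d^3E.$$
Since $\|U\|_q^2\ge\min(1,\|U\|_q^q)$, the same lower bound holds for $\|U\|_q^2$.

By (1), $c/C\le\Gamma(\frac{d+\alpha}2)/\Gamma(\frac{d-\alpha}2)\le d^\alpha\le2$. Combining these bounds with (9) and (11),
$$1\le\frac Cc\Big(\int_T|\xi|^\alpha|\hat u|^2+\alpha\,(2048d+4\cdot10^5d^3)\,E\Big).$$
Finally, $2048d+4\cdot10^5d^3\le d^6$ for $d\ge100$. ∎

The symbol $\sigma$ changes sign, and Lemma 8 applies only to nonnegative $u$. We therefore need a majorant of $|\sigma|$ with nonnegative Fourier coefficients.

**Lemma 9.** *Let $\delta=2^{-d/2}/(4d)$ and $\mu=\sigma+P-\delta\omega$. Then $\mu$ has nonnegative Fourier coefficients, and on $T\setminus\{0\}$*
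$$|\sigma|+\delta\omega\le\mu\le c|\xi|^{-\alpha}\big(1-\alpha d^6|\xi|^{2+\alpha}\big).$$

*Proof.* The coefficient of $\mu$ at $0$ is $S-2d\delta>0$. Its coefficient at $n\ne0$ is at least $k(n)-h(n)\ge0$.

*Lower bound.* Since $P\ge h(e_1)\omega\ge\omega/2$, we have $\mu-\sigma\ge\delta\omega$. By (6),
$$\mu+\sigma\ge\sum_nh(n)(1+\cos2\pi n\cdot\xi)-\frac{4A}\lambda-4d\delta .$$
Keep only $n=\pm e_1,\pm e_2,\pm(e_1+e_2)$. At these points $h(n)\ge2^{-d/2}-2A/\lambda$. The inequality $\cos x+\cos y+\cos(x+y)\ge-\frac32$ and (5) now give
$$\mu+\sigma\ge3\cdot2^{-d/2}-\frac{10A}\lambda-2^{-d/2}\ge2^{-d/2}\ge\delta\omega .$$

*Upper bound.* The first integral in $R$ is at most $\pi|\xi|^2$. For the second, let $t\ge1$, $m\ne0$, $\xi\in T$ and $x=\pi t|\xi+m|^2$, so that $x\ge\pi t/4$. The second derivative of $e^{-\pi t|\xi+m|^2}$ in any unit direction is at most
$$4\pi t\,xe^{-x}\le16\pi t\,e^{-0.9x}\le16\pi t\,e^{-\pi t/40}e^{-0.8\pi|\xi+m|^2}.$$
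By Poisson summation, $\sum_me^{-0.8\pi|\xi+m|^2}\le\theta(0.8)^d\le1.2^d$. The sum over $m\ne0$ in $R$ is even in $\xi$, so Taylor's theorem gives
$$R(\xi)\le\Big(\pi+8\pi\cdot1.2^d\int_0^\infty te^{-\pi t/40}dt\Big)|\xi|^2\le5000\cdot1.2^d|\xi|^2 .$$

Next,
$$0.45^d\,(5000\cdot1.2^d+2d^6)\le16\delta.$$
Indeed, at $d=100$ the left side is below $10^{-22}$ and the right side exceeds $10^{-17}$, and their ratio decreases with $d$. So (5), (7) and $Z(\lambda)\le0$ give
$$\mu=c|\xi|^{-\alpha}+Z(\lambda)+AR-\delta\omega\le c|\xi|^{-\alpha}-2Ad^6|\xi|^2 .$$
This suffices, because $c\alpha=2A\pi^{-\alpha/2}\Gamma(1+\alpha/2)\le2A$. ∎

*Proof of Theorem 1(b).* Let $f\ge0$ have finite support, and define $u$ by $\hat u=\mu\hat f$. Then $u\ge0$, and $u\in\ell^2$ because $2\alpha<d$. Put $Q=\int_T\mu|\hat f|^2=\sum_n f(n)u(n)$.

Lemma 9 gives $c/\mu\ge|\xi|^\alpha+\alpha d^6|\xi|^{2+2\alpha}$. By Lemma 8,
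$$\|u\|_q^2\le C\int_T\frac{|\hat u|^2}\mu=CQ.$$
Since $Q\le\|f\|_r\|u\|_q$, it follows that $Q\le C\|f\|_r^2$. For normalized, finitely supported $f,g\ge0$ we therefore have
$$B_k(f,g)\le\frac12\int_T|\sigma|\big(|\hat f|^2+|\hat g|^2\big)\le C-\frac\delta2\big(\langle f,Lf\rangle+\langle g,Lg\rangle\big).$$
Because $\ell^r\subset\ell^2$, the outer inequality extends by continuity to all normalized pairs. Its right side is strictly less than $C$. Since $K\ge C$, the triple has continuum type. ∎

## 6. Continuum type for arbitrary exponents

**Lemma 10.** *Suppose a kernel $a\ge0$ satisfies $B_a(f,g)\le K_1\|f\|_r\|g\|_s$ for all $f,g$, and*
$$\kappa:=a(0)-1-\sum_{n\ne0}(k(n)-a(n))_+>0 .$$
*Then the triple has continuum type.*

*Proof.* Let $f,g\ge0$ have finite support. On every line parallel to $e_1$, arrange their values in decreasing order along the positions $0,1,-1,2,-2,\dots$. By [HLP, Theorem 371], this rearrangement does not decrease a bilinear form on $\mathbb Z$ whose kernel is nonnegative, even and nonincreasing in the distance. Applied to each pair of lines, this shows that $B_{k_1}(f,g)$ does not decrease.

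Repeat for $e_2,\dots,e_d$. Sorting preserves pointwise inequalities between two lines, so the final functions are sorted in every direction.

For the sorted functions put $N(n)=\sum_if(i+n)g(i)$. The sum of products of two sequences is largest when they are similarly ordered. Applying this one coordinate at a time gives $N(n)\le N(0)$. Also $N(0)\ge\|f\|_\infty\|g\|_\infty$, since both maxima are at the origin. Hence
$$\sum_nk_1(n)N(n)\le\sum_na(n)N(n)-\kappa N(0).$$
It follows that the original pair satisfies
$$B_{k_1}(f,g)+\kappa\|f\|_\infty\|g\|_\infty\le K_1\|f\|_r\|g\|_s.\tag{15}$$
By monotone convergence, (15) holds for all $f,g\ge0$.

Along a maximizing sequence for $K_1$, (15) forces $\|f\|_\infty\|g\|_\infty\to0$. Lemma 4 then gives $K_1=K=C$, and (15) excludes a maximizing pair. ∎

### Proof of Theorems 1(c) and 3(c)

Assume $\alpha\le1$ and take $a=k_\square$, which is allowed by (2). Jensen's inequality gives
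$$\mathbb Ee^{-\pi t|n+X-Y|^2}\ge e^{-\pi t|n|^2}(1-\pi td/6).$$
For $t\le1$ we have $\theta(t)=t^{-1/2}\theta(1/t)\le1.1\,t^{-1/2}$. Therefore
$$\sum_{n\ne0}(k-k_\square)_+\le S+A\int_0^1t^{\lambda/2-1}\theta(t)^d\,\frac{\pi td}6\,dt\le S+2d\cdot1.1^dA .$$

Next,
$$\mathbb Ee^{-\pi t(X_1-Y_1)^2}\ge\int_{\mathbb R}(1-|x|)e^{-\pi tx^2}dx=t^{-1/2}-(\pi t)^{-1}.$$
By Bernoulli's inequality,
$$k_\square(0)\ge A\int_1^\infty t^{-\alpha/2-1}\Big(1-\frac d{\pi\sqrt t}\Big)dt\ge\frac{2A}\alpha-dA .$$
Combining these bounds with (4),
$$\kappa\ge-Z(\lambda)-1-A\big(d+2/\lambda+2d\cdot1.1^d\big).$$
For fixed $d$ the right side tends to $+\infty$ as $\lambda\uparrow d$. Under the hypotheses of Theorem 1(c) it is positive by (5). ∎

### Proof of Theorem 2

Here we compare the lattice with its dyadic refinement. Let $W$ have independent coordinates equal to $-\frac12,0,\frac12$ with probabilities $\frac14,\frac12,\frac14$. Put
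$$a(n)=\mathbb E\,\max(|n+W|,\tfrac12)^{-\lambda}=2^\lambda\,\mathbb E\,k_1(2n+2W).$$
Define $\tilde f(2i+e)=f(i)$ for $e\in\{0,1\}^d$, and define $\tilde g$ likewise. Then
$$B_{k_1}(\tilde f,\tilde g)=2^{2d-\lambda}B_a(f,g),\qquad\|\tilde f\|_r\|\tilde g\|_s=2^{2d-\lambda}\|f\|_r\|g\|_s.$$
So $a$ is allowed in Lemma 10, and it remains to show that $\kappa>0$.

**Dimension 1.** Convexity gives $a(n)\ge k(n)$ for $n\ne0$, and $a(0)=2^\lambda>1$.

**Dimension 2.** Identify $\mathbb R^2$ with $\mathbb C$. The law of $W$ is invariant under multiplication by $i$. Also $|W|^4\le\frac14$ and $\mathbb E|W|^4=\frac3{32}$. For $n\ne0$, the power series of $\log(1+W/n)$ gives
$$\big|\mathbb E\log|1+W/n|\big|\le\sum_{j\ge1}\frac{\mathbb E|W|^{4j}}{4j|n|^{4j}}\le\frac1{32|n|^4}.$$
Using $e^x\ge1+x$, we obtain $k(n)-a(n)\le\lambda/(32|n|^4)$ and $a(0)-1\ge\frac78\lambda\log2$. Since $\sum_{n\ne0}|n|^{-4}\le8\zeta(3)<10$,
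$$\kappa\ge\lambda\Big(\frac78\log2-\frac5{16}\Big)>0.$$

**Dimensions 3 and 4.** It suffices to treat $\lambda_0=d-2$. Indeed, let $\lambda=p\lambda_0$ with $p\ge1$. Jensen's inequality gives $a_\lambda\ge a_{\lambda_0}^p$. Since $k\le1$ and $a_{\lambda_0}(0)^p-1\ge p(a_{\lambda_0}(0)-1)$, it follows that $\kappa(\lambda)\ge p\,\kappa(\lambda_0)$.

For $\lambda=d-2$, evaluating the finite sums gives these values of $a(n)$, rounded down:

| $\lvert n\rvert^2$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $d=3$ | 1.6746 | 0.9830 | 0.7083 | 0.5786 |
| $d=4$ | 2.3958 | 0.9378 | 0.4998 | 0.3350 |

Thus the points with $0<|n|<2$ contribute at most $0.102$ to $\sum(k-a)_+$ when $d=3$, and at most $0.503$ when $d=4$.

For $|n|\ge2$, put $\nu=n/|n|$ and expand
$$|n-W|^{2-d}=\sum_{l\ge0}|n|^{2-d-l}\,|W|^l\,p_l(\nu\cdot W/|W|).$$
For $d=3$ the $p_l$ are the Legendre polynomials, so $p_l\ge-1$. For $d=4$ we have $p_l(\cos\phi)=\sin((l+1)\phi)/\sin\phi$. When $l$ is even, this is negative only if $\sin\phi\ge\sin\frac\pi{l+1}$, so $p_l\ge-(l+1)/2$.

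By symmetry, the terms with $l$ odd or $l=2$ have mean zero. Each coordinate of $W$ has fourth cumulant $-\frac1{64}$. Hence the mean of $|W|^4p_4$ is
$$\frac7{512}\Big(3-5\sum_j\nu_j^4\Big)\ge-\frac7{256}\quad(d=3),\qquad\frac18\Big(1-2\sum_j\nu_j^4\Big)\ge-\frac18\quad(d=4).$$
For $l\ge6$, use $|W|^2\le d/4$ together with $\mathbb E|W|^6=\frac{27}{256}$ for $d=3$ and $\mathbb E|W|^6=\frac7{32}$ for $d=4$. Summing the series gives
$$k(n)-a(n)\le\begin{cases}\frac7{256}|n|^{-5}+\frac{27}{208}|n|^{-7},&d=3,\\[2pt]\frac18|n|^{-6}+\frac{161}{144}|n|^{-8},&d=4.\end{cases}$$

In $\mathbb Z^3$ there are $24j^2+2$ points of sup-norm $j$. Hence $\sum_{|n|\ge2}|n|^{-5}<5$ and $\sum_{|n|\ge2}|n|^{-7}<1$, and
$$\kappa>0.674-0.102-0.27>0.$$

In $\mathbb Z^4$, Jacobi's formula $Z(2x)=8(1-4^{1-x})\zeta(x)\zeta(x-1)$ gives $\sum_{|n|\ge2}|n|^{-6}<2.65$ and $\sum_{|n|\ge2}|n|^{-8}<0.351$. Hence
$$\kappa>1.395-0.503-0.73>0.$$
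This completes the proof. ∎
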